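\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{A short proof of the lower bound for heights of points of large degree on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $F$ be a number field, $X$ a regular arithmetic surface over its ring of integers, and $\bar L$ a line bundle on $X$ with a smooth hermitian metric. An algebraic point of degree $d$ on the generic fiber $X_F$ defines an irreducible horizontal divisor $D$ on $X$, of height $h_{\bar L}(D)$. Write $e(\bar L,d)$ for the infimum of $h_{\bar L}(D)/d$ over these divisors. Soul\'e (\cite{S}, Th.~2) showed, for $X$ semi-stable, that
$$
\liminf_{d\to\infty} \, e(\bar L,d) \geq \frac{\bar L\cdot\bar L}{2\deg(L)}
$$
whenever $L$ has positive degree on $X_F$. In contrast with the earlier inequality of Zhang (\cite{Z}, Th.~6.3), nothing is required of the curvature of $\bar L$ or of the degrees of $L$ on vertical curves.

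\smallskip

We give a short proof of this result (Theorem~1). It does not need semi-stability, and it bounds the error by $O(\log(d)/d)$. For the relative dualizing sheaf the same computation yields an inequality valid in every degree (Theorem~2).

\smallskip

The proofs in \cite{Z} and \cite{S}, like the one which results from the work of Autissier \cite{Au}, construct a small section of a high power of $L$. We construct no such section, and we use neither the arithmetic Riemann--Roch or Hilbert--Samuel theorems nor the geometry of numbers. Instead we put on ${\mathcal O}(D)$ an explicit metric, for which the canonical section has norm one outside discs of radius $1/\sqrt d$ around the complex points of $D$. Differentiating an equation of $D$ along a fixed vector field bounds the self-intersection of $D$ from below. The classical index theorem of Faltings and Hriljac, for line bundles of degree zero, bounds it from above. The theorem is the comparison of these two bounds.

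\smallskip

The idea of spreading the conjugates of a point over small discs is due, on the projective line, to Favre and Rivera-Letelier \cite{FRL}. Green functions supported near a divisor were combined with the index theorem by Bost \cite{B}. We say more about earlier work in \S~\ref{ssec3.3}.

\section{Heights and intersection numbers}\label{sec1}

\subsection{ \ }\label{ssec1.1}

Put $r=[F:{\mathbb Q}]$ and $S={\rm Spec}({\mathcal O}_F)$. Throughout, $X$ is a regular scheme, projective and flat over $S$, and $X_F$ is a geometrically irreducible curve of genus $g \geq 0$. The compact Riemann surface $X({\mathbb C})$ has one component for each of the $r$ complex embeddings of $F$. The metric of a hermitian line bundle $\bar M$ on $X$ is always smooth and invariant under conjugation. We write $c_1(\bar M)$ for its Chern form and $\deg(M)$ for the degree of $M$ on $X_F$.

\smallskip

Let $D$ be an irreducible horizontal divisor of degree $d$, that is, the closure in $X$ of a closed point $D_F$ of degree $d$ of $X_F$. Then $D({\mathbb C})$ consists of $rd$ points, each of multiplicity one. We shall use the two formulae which define heights and intersection numbers (see \cite{BGS}, \S~3.2).

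First, the height $h_{\bar M}(D)$ is the arithmetic degree of $\bar M_{\vert D}$. It is additive in $\bar M$ and, for any nonzero $t\in H^0(D,M_{\vert D})$,
\begin{equation}\label{height}
h_{\bar M}(D)=\log \# \frac{H^0(D,M_{\vert D})}{H^0(D,{\mathcal O}_D)\,t}-\sum_{P\in D({\mathbb C})}\log\Vert t(P)\Vert
\geq -\sum_{P\in D({\mathbb C})}\log\Vert t(P)\Vert \, .
\end{equation}

Second, let $s$ be the canonical section of ${\mathcal O}(D)$, let $\bar D$ denote ${\mathcal O}(D)$ with some hermitian metric, and put $\varphi=-\log\Vert s\Vert$. The arithmetic intersection pairing is symmetric and bilinear, and
\begin{equation}\label{inter}
\bar M\cdot\bar D=h_{\bar M}(D)+\int_{X({\mathbb C})}\varphi\; c_1(\bar M) \, .
\end{equation}
Outside $D({\mathbb C})$ one has $c_1(\bar D)=\frac{i}{\pi}\,\partial\bar\partial\varphi$.

\subsection{ \ }\label{ssec1.2}

The only theorem of Arakelov geometry that enters the proof is the index theorem of Faltings \cite{F} and Hriljac \cite{H}: {\it for every hermitian line bundle $\bar M$ on $X$,}
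\begin{equation}\label{index}
\deg(M)=0 \quad\Longrightarrow\quad \bar M\cdot\bar M\leq 0 \, .
\end{equation}
It is stated in this form, for arbitrary metrics, in \cite{M}, Th.~B (the case of relative dimension one). We recall why it holds, since the reason has nothing to do with small sections. The number $-\bar M\cdot\bar M$ is a sum of three nonnegative terms: a positive multiple of the N\'eron--Tate height of $M_F$, minus the square of a vertical ${\mathbb Q}$-divisor, and a Dirichlet integral which compares the metric with a flat one.

\section{Derivations and metrics}\label{sec2}

\subsection{ \ }\label{ssec2.1}

Let $\bar L$ be a hermitian line bundle on $X$ with $\delta=\deg(L)>0$. We fix an integer $k\geq 0$ and a nonzero ${\mathcal O}_F$-linear derivation
$$
\theta:{\mathcal O}_X\to L^{\otimes k} \, ,
$$
that is, a nonzero morphism $\Omega^1_{X/S}\to L^{\otimes k}$. One exists for $k=3g$. Indeed, the coherent sheaf ${\mathcal H}om(\Omega^1_{X/S},L^{\otimes k})$ then restricts on $X_F$ to a line bundle of degree $k\delta+2-2g>g$. This line bundle has a nonzero section, and a nonzero integral multiple of that section extends to $X$.

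On $X_F$, $\theta$ is a vector field with values in $L^{\otimes k}$, whose divisor of zeros has degree $k\delta+2-2g$. It also acts on local holomorphic functions on $X({\mathbb C})$.

\smallskip

Let $D$ and $s$ be as in \S~\ref{ssec1.1}. The derivative of $s$ along $\theta$ is a well defined section
$$
t_D\in H^0\bigl(D,({\mathcal O}(D)\otimes L^{\otimes k})_{\vert D}\bigr) \, .
$$
Namely, if $f$ is a local equation of $D$, then $s/f$ is a local generator of ${\mathcal O}(D)$ and we set $t_D=((s/f)\otimes\theta f)_{\vert D}$. This is independent of $f$ because, for a unit $u$, the section $\theta(uf)=u\,\theta f+f\,\theta u$ agrees with $u\,\theta f$ on $D$. The same computation applies to holomorphic equations. So, if $z$ is a local coordinate vanishing at $P\in D({\mathbb C})$,
\begin{equation}\label{deriv}
t_D(P)=(s/z)(P)\otimes(\theta z)(P) \, .
\end{equation}
In particular $t_D\neq 0$ unless $D_F$ is a zero of $\theta$.

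\subsection{ \ }\label{ssec2.2}

We now choose the metric on ${\mathcal O}(D)$.

\bigskip

\noindent {\bf Lemma 1.} {\it There is a constant $A\geq 1$, depending only on the restrictions of $\bar L$ and $\theta$ to $X({\mathbb C})$, with the following property. For every irreducible horizontal divisor $D$, of degree $d$, the line bundle ${\mathcal O}(D)$ has a hermitian metric such that, with $\varphi=-\log\Vert s\Vert$,}
\begin{itemize}
\item[i)] $\varphi\geq 0$ {\it and} $c_1(\bar D)\geq 0$;
\item[ii)] $\int_{X({\mathbb C})}\varphi\; c_1(\bar L)\leq A$;
\item[iii)] $\Vert t_D(P)\Vert\leq A\sqrt d$ {\it for all} $P\in D({\mathbb C})$.
\end{itemize}

\medskip

\noindent {\it Proof.} Let $\chi\geq 0$ be a smooth convex function on ${\mathbb R}$ such that $\chi(u)=0$ for $u\leq 0$ and $\chi(u)=u-1$ for $u\geq 2$. The function
$$
\gamma(z)=\chi(-\log\vert z\vert)
$$
is nonnegative, smooth and subharmonic on ${\mathbb C}\setminus\{0\}$. It vanishes for $\vert z\vert\geq 1$ and equals $-\log\vert z\vert-1$ near the origin. Hence $I=\int_{\mathbb C}\gamma\,dx\,dy$ is finite.

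Choose finitely many charts $z_j=x_j+iy_j$, mapping open sets $U_j\subset X({\mathbb C})$ biholomorphically onto the disc $\{\vert z\vert<3\}$, such that the sets $\{\vert z_j\vert<1\}$ cover $X({\mathbb C})$. By compactness there is a constant $B\geq 1$ such that, for all $j$,
$$
\Vert\theta z_j\Vert\leq B \quad\mbox{and}\quad c_1(\bar L)\leq B\,dx_j\wedge dy_j \quad\mbox{on } \{\vert z_j\vert\leq 2\} \, .
$$
These choices do not involve $D$. We take $A=B\max(3,rI)$.

\smallskip

For each $P\in D({\mathbb C})$ pick $j$ with $\vert z_j(P)\vert<1$, and put
$$
z_P=z_j-z_j(P)\, ,\qquad \varphi_P=\gamma(\sqrt d\; z_P) \, .
$$
The support of $\varphi_P$ lies in $\{\vert z_j\vert\leq 2\}$, and we extend $\varphi_P$ by zero to $X({\mathbb C})$. The supports attached to different points may overlap. Let $\varphi=\sum_P\varphi_P$. This function is smooth outside $D({\mathbb C})$, and near $P$ the function
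\begin{equation}\label{local}
\varphi+\log\vert z_P\vert=-1-\log\sqrt d+\sum_{Q\neq P}\varphi_Q
\end{equation}
is smooth. So $\Vert s\Vert=\exp(-\varphi)$ defines a smooth metric on ${\mathcal O}(D)$.

Each $\varphi_P$ is nonnegative, and subharmonic away from $P$. Thus $\varphi\geq 0$, and $c_1(\bar D)\geq 0$ outside $D({\mathbb C})$, hence everywhere by continuity. This is i).

By a change of variable, $\int\varphi_P\,c_1(\bar L)\leq BI/d$. Summing over the $rd$ points $P$ gives ii).

Since $\varphi_Q\geq 0$, formula (\ref{local}) shows that $\Vert (s/z_P)(P)\Vert\leq \exp(1)\sqrt d$. As $\theta z_P=\theta z_j$, we deduce iii) from (\ref{deriv}).

\smallskip

It remains to make the metric invariant under conjugation. Since $s$, $t_D$ and the metric of $\bar L$ are invariant, the conjugate metric also satisfies i), ii) and iii). The quantities $\varphi$, $c_1(\bar D)$ and $\log\Vert t_D(P)\Vert$ are averaged when one takes the geometric mean of two metrics. So the geometric mean of our metric and its conjugate has all the required properties. \hfill q.e.d.

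\section{Lower bounds for heights}\label{sec3}

\subsection{ \ }\label{ssec3.1}

Let $\bar L$, $\delta$, $k$, $\theta$ and $A$ be as in \S~\ref{sec2}.

\bigskip

\noindent {\bf Proposition 1.} {\it Let $D$ be an irreducible horizontal divisor of degree $d$ such that $D_F$ is not a zero of $\theta$. Then}
$$
\frac{h_{\bar L}(D)}{d}\geq\frac{1}{2d+k\delta}\left(\frac{d}{\delta}\,\bar L\cdot\bar L-r\delta\log(A\sqrt d)-2A\right) \, .
$$

\bigskip

\noindent {\it Proof.} Give ${\mathcal O}(D)$ the metric of Lemma~1, and write $h=h_{\bar L}(D)$. By (\ref{inter}) and ii),
\begin{equation}\label{LD}
\bar L\cdot\bar D\leq h+A \, .
\end{equation}
By (\ref{inter}) and i), $\bar D\cdot\bar D\geq h_{\bar D}(D)$. By (\ref{height}), applied to the nonzero section $t_D$, and by iii), $h_{\bar D}(D)+kh\geq -rd\log(A\sqrt d)$. Therefore
\begin{equation}\label{DD}
\bar D\cdot\bar D\geq -kh-rd\log(A\sqrt d) \, .
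\end{equation}
The line bundle $L^{\otimes d}\otimes{\mathcal O}(-\delta D)$ has degree zero. From (\ref{index}), (\ref{LD}) and (\ref{DD}) we obtain
\begin{align*}
0 &\geq d^2\,\bar L\cdot\bar L-2d\delta\,\bar L\cdot\bar D+\delta^2\,\bar D\cdot\bar D\\
&\geq d^2\,\bar L\cdot\bar L-\delta(2d+k\delta)\,h-2d\delta A-rd\delta^2\log(A\sqrt d) \, .
\end{align*}
Divide by $d\delta(2d+k\delta)$. \hfill q.e.d.

\subsection{ \ }\label{ssec3.2}

Recall that $e(\bar L,d)$ is the infimum of $h_{\bar L}(D)/d$ over the irreducible horizontal divisors of degree $d$. It is $+\infty$ if there are none.

\bigskip

\noindent {\bf Theorem 1.} {\it Let $\bar L$ be any hermitian line bundle on $X$ with $\delta=\deg(L)>0$. There is a constant $C$ such that, for all $d>3g\delta+2$,
$$
e(\bar L,d)\geq\frac{\bar L\cdot\bar L}{2\delta}-\frac{r\delta}{4}\,\frac{\log(d)}{d}-\frac{C}{d} \, .
$$
In particular}
$$
\liminf_{d\to\infty}\, e(\bar L,d)\geq\frac{\bar L\cdot\bar L}{2\deg(L)} \, .
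$$

\bigskip

\noindent {\it Proof.} Take $k=3g$. A point of degree $d>3g\delta+2$ is not a zero of $\theta$, so Proposition~1 applies to every $D$ of degree $d$. Since
$$
\frac{d}{\delta(2d+k\delta)}=\frac{1}{2\delta}-\frac{k}{2(2d+k\delta)}
$$
and $2d+k\delta\geq 2d$, the inequality holds with
$$
C=\frac{k}{4}\,\vert\bar L\cdot\bar L\vert+\frac{r\delta}{2}\log(A)+A \, .
$$
\hfill q.e.d.

\subsection{ \ }\label{ssec3.3}

The last assertion of Theorem~1 is Th.~2 of \cite{S}. The proof given there combines a transference theorem for successive minima, Clifford's theorem, Gromov's comparison of norms, and the lower bounds of \cite{S2}. Those bounds rest on the inequality of Miyaoka and Moriwaki for semi-stable bundles of rank two, of which (\ref{index}) is the special case of the split bundle $\bar M\oplus\bar{\mathcal O}_X$.

The same assertion follows, by Minkowski's theorem, from Autissier's arithmetic Hilbert--Samuel inequality
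$$
\chi_{\sup}(\bar L^{\otimes n})\geq \frac{n^2}{2}\,\bar L\cdot\bar L+o(n^2) \, ,
$$
valid for any metric when $\deg(L)>0$ (\cite{Au}, Prop.~3.3.3; see also \cite{Y}, \S~2.2). Here $\chi_{\sup}$ is the arithmetic Euler characteristic of the lattice of sections with its sup norm. That deduction is brief, but all of the work lies in the Hilbert--Samuel inequality.

\smallskip

The closest precedent for our argument is \cite{FRL}, Th.~1, on the essential minimum of adelic heights on ${\mathbb P}^1$. There a Galois orbit is smoothed at a small scale, and the positivity of the Dirichlet integral is combined with the product formula for the discriminant. Our inequalities (\ref{index}) and (\ref{DD}) play these two roles. The function $\varphi_P$ is a smoothing of the Green function of a disc, extended by zero. Green functions of this kind are used together with the index theorem in \cite{B}, to prove Lefschetz theorems.

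\smallskip

The use of the index theorem to bound heights from below in terms of the self-intersection of the dualizing sheaf goes back to Faltings \cite{F} and Szpiro \cite{Sz}. In that setting ${\mathcal O}(D)$ carries Arakelov's metric. To reach a bound like (\ref{DD}) with that metric one needs the adjunction formula, the Faltings--Elkies estimate for sums of Green functions over pairs of points (\cite{L}, Ch.~VI, or \cite{W}), and a comparison of the heights attached to $L$ and to the dualizing sheaf. Here the Faltings--Elkies estimate is replaced by the inequality $\varphi_Q\geq 0$ in (\ref{local}), and the other two steps by the section $t_D$.

\subsection{ \ }\label{ssec3.4}

Suppose finally that $X$ is semi-stable of genus $g\geq 2$, and write $\bar\omega$ for $\omega_{X/S}$ with the Arakelov metric.

\bigskip

\noindent {\bf Theorem 2.} {\it There is a constant $C$, depending only on the Riemann surface $X({\mathbb C})$, such that, for all $d\geq 1$,}
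$$
e(\bar\omega,d)\geq\frac{\bar\omega\cdot\bar\omega}{4(g-1)}\,\frac{d}{d+g-1}-\frac{r(g-1)\log(d)+C}{2(d+g-1)} \, .
$$

\bigskip

\noindent {\it Proof.} The canonical morphism $\Omega^1_{X/S}\to\omega_{X/S}$ is an isomorphism on $X_F$. It defines a derivation $\theta$ with no zero on $X_F$, which is the exterior derivative on $X({\mathbb C})$. Apply Proposition~1 with $\bar L=\bar\omega$, $k=1$ and $\delta=2g-2$. \hfill q.e.d.

\bigskip

\noindent {\bf Remark.} In \cite{S}, Th.~3, the place of the factor $d/(d+g-1)$ is taken by
$$
\frac{dg+g-1}{g(d+2g-2)} \qquad\mbox{or, for } d\geq 2g+1, \qquad \frac{d-2g+1}{d-g} \, .
$$
Both are at most $d/(d+g-1)$, and the bounds in \cite{S} also involve the discriminant of $F$. On the other hand, the constant in their error term is stated to depend only on $g$ and $r$, and we do not claim this uniformity. Nor do we treat the upper bounds of \cite{S}, \S~3, which concern the existence of points of small height.

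\end{document}
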